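\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Zp}{{\mathbf Z}^{+}}
\newcommand{\Tor}{{\mathbf T}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\Ls}{\operatorname{Ls}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\subsect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\Large\bf Exact criteria for devil networks\\[0.5ex] with expanding dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract.} Discrete linear networks with a growing
number of nodes and any finite number of servers are considered. Such a
network is a devil network, in the sense of Shi and Chen, if arbitrarily
small initial data can keep every node within its capacity while the
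servers pass infinitely often between light load and overload. Their
sufficient condition for one server is replaced here by a necessary and
sufficient condition for any number of servers. This condition involves
a choice of subsequence, which cannot be replaced by any Borel condition,
even for antisymmetric couplings with entries $-1,0,1$. When the network
obeys linear recurrences with algebraic data and simple roots, however,
the devil property is shown to be decidable, and for one server it
reduces to a rank test. The algorithm comes from a more general result:
for a diagonalizable linear system with algebraic entries, the points of
a semialgebraic set whose orbits visit a semialgebraic target infinitely
often have a computable semialgebraic closure.

\sect{1.\, Introduction}

The size of a communication network is seldom fixed. Growth is built
into the scale-free model of Barab\'asi and Albert (1), and Shi and Chen
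(2) made it part of the dynamics by describing data transmission through
a linear system of increasing dimension. They characterized the
stability of this system and singled out an intermittent kind of
instability, the devil network. For general devil networks they obtained
a sufficient condition (their Theorems 2 and 5), and they left the case
of several servers open. Later studies of systems of varying dimension,
such as (3, 4), concern stability of Lyapunov type and do not appear to
have taken up these questions.

Two other lines of work are closer in method. The initial states
responsible for devil behavior resemble the irregular vectors of linear
dynamics (5, 6), which are often found by Baire's theorem. On the
algorithmic side, building on Ouaknine and Worrell (7), Almagor et al.\
(8) can decide whether the orbit of one given algebraic point under a
diagonalizable matrix visits a semialgebraic set infinitely often. Baier
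et al.\ (9) treat such properties for parametric Markov chains, up to a
null set of parameters. For a semialgebraic set of initial points,
Karimov et al.\ (10) proved that the existence of an orbit making a
prescribed finite number of visits is undecidable for general matrices.
None of these results decides the devil property. As will be seen, the
relevant initial states may form a null set without any algebraic point.

In this paper the condition of (2) is first shown not to be necessary,
and not to be repairable by any Borel condition (Theorem 1). An exact
criterion is then proved for all linear networks with finitely many
servers (Theorem 2). Next, the problem of infinitely many visits is
solved for semialgebraic sets of real initial points, in every dimension
and with no exceptional set (Theorem 3). This yields an algorithm for the
devil property of networks governed by simple recurrences, which also
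admits nonlinear loads (Theorem 4). Finally, an explicit test is given
for one server, and the range of the earlier condition in this class is
determined (Theorem 5).

\sect{2.\, A graph model of computer networks with several servers}

Let the network have $n_t$ nodes at time $t\in\Zp=\{0,1,\ldots\}$, and
put $d=n_0$. As in (2), the state $x(t)\in\R^{n_t}$ obeys
\[
x(t+1)=A(t)x(t),\qquad x(0)=\xi\in\R^d, \tag*{[1]}
\]
where $A(t)$ is a real $n_{t+1}\times n_t$ matrix. Node $i$ has capacity
$0<S_i<\infty$. There are $m$ servers. At time $t$, server $k$ handles a
set $G_k(t)$ of nodes and has capacity $0<M_k(t)\le\infty$. The node
matrix $N(t)$ and the load matrix $L(t)$ are defined by
\[
(N(t)\xi)_i=\frac{x_i(t)}{S_i},\qquad
(L(t)\xi)_k=\frac1{M_k(t)}\sum_{i\in G_k(t)}x_i(t).
\]
Throughout, $\|\cdot\|$ is the maximum norm or the induced matrix norm.

\head{Definition 1.} Fix $0<\alpha<1$. The network is stable if
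$\|N(t)\xi\|\le1$ and $\|L(t)\xi\|\le1$ for all $t$ and all $\xi$ in some
neighborhood of $0$. It is a devil network if every neighborhood of $0$
contains a point $\xi$ such that $\|N(t)\xi\|\le1$ for all $t$,
$\|L(t)\xi\|\le\alpha$ for infinitely many $t$, and $\|L(t)\xi\|>1$ for
infinitely many $t$.
\medskip

For one server handling all nodes, these are the notions of (2), and the
sufficient condition given there for a devil network reads
\[
\sup_t\|N(t)\|<\infty,\qquad
\liminf_{t\to\infty}\|L(t)\|<\infty=\limsup_{t\to\infty}\|L(t)\|.
\tag*{[2]}
\]
For $T\subset\Zp$, introduce the subspaces
\[
V=\{\xi:\sup_t\|N(t)\xi\|<\infty\},\qquad
W_T=\{\xi\in V:\sup_{t\in T}\|L(t)\xi\|<\infty\},
\]
and write $W=W_{\Zp}$. A point $\xi\in V\setminus W$ with
$\liminf_t\|L(t)\xi\|<\infty$ is called a devil state.

\head{Lemma 1.} The network is stable if and only if $W=\R^d$. It is a
devil network if and only if it has a devil state, that is, if and only
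if $W_T\ne W$ for some infinite set $T$.

\head{Proof.} Expansion in bases of $V$ and $W$ gives a constant $C>0$
such that, for all $t$, $\|N(t)\xi\|\le C\|\xi\|$ on $V$ and
$\|L(t)\xi\|\le C\|\xi\|$ on $W$. The first assertion follows. In a devil
network, a point as in Definition 1 with $\|\xi\|<1/C$ belongs to $V$ but
not to $W$, so it is a devil state. Conversely, all sufficiently small
positive multiples of a devil state meet the requirements of
Definition 1. $\Box$
\medskip

For the rest of this section, attention is restricted to the class
$\mathcal C$ of networks with the following properties. Its couplings are
those allowed by the first two hypotheses of (2).
\begin{itemize}
\item[(H$_1$)] $n_t=t+2$, a single server handles all nodes, and all
capacities equal $1$.
\item[(H$_2$)] $A(t)$ is a T-matrix, meaning that its entries lie in
$\{-1,0,1\}$. Its last row is zero and the remaining square block is
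antisymmetric.
\end{itemize}
As a countable product of finite sets, $\mathcal C$ is a compact
metrizable space. Put
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\head{Lemma 2.} Let $\ell(t)\in{\mathbf Z}^2$, $t\in\Zp$, be row vectors
whose entries have absolute value at most $t/2$. There is a network in
$\mathcal C$, with $A(t)$ depending only on $t$ and $\ell(t)$, such that
$V=\R^2$ and $L(t+1)-\ell(t)$ is bounded.

\head{Proof.} There are $\lceil t/2\rceil$ indices $1\le i\le t$ with
$i\equiv t\pmod2$. Hence $\ell(t)$ is the sum of the rows of a $t\times2$
T-matrix $R(t)$ whose nonzero rows have such indices. Fix one choice for
each pair $(t,\ell(t))$, and set
\[
B(t)=R(t)J^{-t},\qquad
A(t)=\begin{pmatrix}J&-B(t)^\top\\ B(t)&0\\0&0\end{pmatrix}.
\]
Since $J^{-t}$ is a signed permutation matrix, (H$_2$) holds. Split $x(t)$
into $z(t)\in\R^2$ and $y(t)\in\R^t$. Then $y_i(t)=0$ unless
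$i\equiv t-1\pmod2$, so $B(t)^\top y(t)=0$. It follows that $z(t)=J^t\xi$
and that $y(t+1)$ is $R(t)\xi$ followed by a zero. Thus
$|x_i(t)|\le2\|\xi\|$ and $L(t+1)=\ell(t)+(1,1)J^{t+1}$. $\Box$

\head{Example 1.} Take $\ell(2n)=(n,0)$ and $\ell(2n+1)=(0,n)$. Then
$(1,0)^\top$ is a devil state. Yet $\|L(t)\|\to\infty$, so [2] fails.
\medskip

The gap in [2] is much wider than this example suggests. A subset of a
Polish space is analytic if it is a projection of a Borel set. A tree is
a set of finite sequences of nonnegative integers closed under taking
initial segments. With the product topology on trees, those having an
infinite branch form a complete analytic set (11, Theorem 27.1). An
analytic set to which this one reduces by a continuous map is again
complete analytic, and in particular is not Borel.

\head{Theorem 1.} The devil networks form a complete analytic, and
therefore non-Borel, subset of $\mathcal C$.

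\head{Proof.} The pairs consisting of a network and one of its devil
states form a Borel subset of $\mathcal C\times\R^2$. By Lemma 1, the set
in question is analytic.

For a finite or infinite binary word $w=c_1c_2\cdots$, put
$p(w)=\sum_ic_i2^{-i^2}$. If $w$ has finite length $k\ge1$, put
$h(w)=2^{(k+1)^2}$. For every infinite word $\omega$,
\[
h(w)\,|p(\omega)-p(w)|\
\begin{cases}\le2&\text{if $w$ is a prefix of $\omega$},\\
\ge4^k&\text{otherwise}.\end{cases} \tag*{[3]}
\]
Indeed, $\sum_{i>j}2^{-i^2}\le2\cdot2^{-(j+1)^2}$, which gives the first
bound. If the words first differ at a place $j\le k$, the same estimate
gives $|p(\omega)-p(w)|\ge2^{-j^2}(1-4^{-j})\ge2^{-k^2-1}$.

Given a tree, let $Q$ consist of the words
$0^{s_1}1\,0^{s_2}1\cdots0^{s_k}1$ coding its nonempty sequences
$(s_1,\ldots,s_k)$. The tree has an infinite branch exactly when some
infinite word has infinitely many prefixes in $Q$. List all nonempty
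finite binary words as $w_1,w_2,\ldots$, and define integer vectors
\[
v_j=h(w_j)\,(-p(w_j),1)\ \text{ if }w_j\in Q,\qquad
v_j=(j^2,j)\ \text{ otherwise}.
\]
Fix integers $\tau_1<\tau_2<\cdots$, independent of the tree, with
$\tau_j\ge2\max\{j^2,h(w_j)\}$. Apply Lemma 2 with $\ell(t)=v_j$ for
$\tau_j\le t<\tau_{j+1}$ and $\ell(t)=0$ for $t<\tau_1$. Each $A(t)$
depends on the membership of at most one sequence in the tree, so the
network depends continuously on the tree.

Let $\xi=(a,b)^\top\ne0$. Then $|j^2a+jb|\to\infty$, and infinitely many
words lie outside $Q$. Hence $\xi\notin W$, and $\xi$ is a devil state if
and only if $h(w)|b-ap(w)|$ is bounded along a sequence of distinct words
$w\in Q$. If $\omega$ has infinitely many prefixes in $Q$, then
$(1,p(\omega))^\top$ has this property by [3]. Conversely, the property
forces $a\ne0$ and $p(w)\to b/a$ along the sequence. By compactness of
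the space of infinite words, $b/a=p(\omega)$ for some $\omega$. By [3],
all but finitely many words of the sequence are prefixes of $\omega$.
So the network is a devil network exactly when the tree has an infinite
branch. $\Box$

\head{Remark 1.} Any condition formed from the entries of the $A(t)$ by
countably many arithmetic operations, limits and comparisons defines a
Borel set. No such condition can therefore characterize devil networks.
This is consistent with the characterization in Section 2 of (2), where a
third hypothesis makes $L(t)$ bounded at odd times.

\sect{3.\, Devil criteria for a general linear model of networks}

Hypotheses (H$_1$) and (H$_2$) are now dropped. Arbitrary couplings are
treated first, and then those generated by recurrences.

\subsect{3.1.\, Networks with arbitrary couplings}

For $T\subset\Zp$, let $H_T(t)$ be the matrix obtained by stacking all
$N(\tau)$ with $\tau\le t$ and all $L(\tau)$ with $\tau\in T$,
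$\tau\le t$. It has rank $d$, because $N(0)$ is invertible. For a matrix
$H$, let $\mu_k(H)$ be the largest absolute value of its $k\times k$
minors, with $\mu_0(H)=1$. Define the growth rank of $T$ by
\[
\kappa(T)=\#\Big\{1\le k\le d:\
\sup_t\frac{\mu_k(H_T(t))}{\mu_{k-1}(H_T(t))}=\infty\Big\}.
\]

\head{Theorem 2.} The network [1] is stable if and only if
$\kappa(\Zp)=0$. It is a devil network if and only if
$\kappa(T)<\kappa(\Zp)$ for some infinite set $T\subset\Zp$.

\head{Proof.} Since $W\subset W_T$, by Lemma 1 it suffices to prove that
$\kappa(T)=d-\dim W_T$. Write $\asymp$ for equality up to positive factors
bounded above and below in terms of $d$.

Put $H=H_T(t)$. As in the classical proof of Auerbach's lemma, choose a
$d\times d$ submatrix $R$ with $|\det R|$ maximal. By Cramer's rule,
$H=PR$ with all entries of $P$ in $[-1,1]$. Together with the
Cauchy--Binet formula, this gives
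\[
\|R\xi\|\le\|H\xi\|\le d\|R\xi\|,\qquad
\mu_k(R)\le\mu_k(H)\le k!\tbinom dk\mu_k(R).
\]
Let $\sigma_1\ge\cdots\ge\sigma_d>0$ be the singular values of $R$. The
matrix of $k\times k$ minors of $R$ has spectral norm
$\sigma_1\cdots\sigma_k$, so $\mu_k(H)\asymp\sigma_1\cdots\sigma_k$. The
Courant--Fischer formula now yields
\[
\frac{\mu_k(H)}{\mu_{k-1}(H)}\asymp\sigma_k\asymp
\min_{\dim F=d-k+1}\ \max_{\xi\in F,\ \|\xi\|=1}\|H_T(t)\xi\|.
\tag*{[4]}
\]
If $\dim W_T\ge d-k+1$, a choice $F\subset W_T$ shows that [4] is bounded
in $t$. Conversely, suppose its right side is at most $C$ for all $t$. The
subspaces $F$ for which the maximum is at most $C$ then form a decreasing
sequence of nonempty compact subsets of the Grassmannian. A subspace
common to all these sets lies in $W_T$. Thus [4] is unbounded precisely
when $k\le d-\dim W_T$. $\Box$
\medskip

Condition [2] is the extreme case $\kappa(T)=0<\kappa(\Zp)$, and so it is
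necessary when $d=1$. In Example 1 the growth rank drops from $2$ to $1$
on the even times. By Theorem 1, the choice of $T$ cannot be confined to
a countable list of sets fixed in advance.

\subsect{3.2.\, Networks governed by simple recurrences}

A sequence of real matrices of fixed size is called a power sum if, for
all large $t$,
\[
K(t)=\sum_{j=1}^{l}\lambda_j^tK_j, \tag*{[5]}
\]
where the $\lambda_j$ are distinct nonzero algebraic numbers and the $K_j$
have algebraic entries. The powers of a real algebraic matrix that is
diagonalizable over the complex numbers are an example.

\head{Definition 2.} The network is simple recurrent if $L(t)$ is a power
sum and there is a power sum $E(t)$ such that $\|N(t)\xi\|=\|E(t)\xi\|$ for
all $\xi$ and all large $t$. An algorithm receives the expansions [5] of
$L$ and $E$ as its input.
\medskip

Suppose, for instance, that the nodes fall into finitely many types, all
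eventually present, and that nodes of one type share their state,
capacity and servers. Let the vector of states and the vector of
population sizes each evolve by a fixed diagonalizable matrix, and let
the server capacities be constant or geometric. If all data are
algebraic, the network is simple recurrent.

Moreover, every $m\times d$ power sum $K(t)$ is the load matrix, for
$t\ge1$, of a simple recurrent network with $V=\R^d$. To see this, let the
$d$ initial nodes keep their states, and take an integer
$b>\max_j|\lambda_j|$. At time $t\ge1$, let $G_k(t)$ consist of $b^t$
further nodes, each with state $b^{-t}(K(t)\xi)_k$, and let all capacities
equal $1$.

A normal form for [5] is needed. The multiplicative relations among
finitely many algebraic numbers are computable (12). So one can compute
the order $q$ of the torsion subgroup of the group generated by the
$\lambda_j/|\lambda_j|$, and a basis $\gamma=(\gamma_1,\ldots,\gamma_s)$ of
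the free abelian group formed by its $q$th powers. Put
$\brho=(|\lambda_1|^q,\ldots,|\lambda_l|^q)$. Powers of tuples are taken
coordinatewise, and $\gamma$ is regarded as a point of the torus
$\Tor^s\subset\R^{2s}$, which is a single point if $s=0$. For each
$0\le r<q$ and large $n$, the entries of $K(qn+r)$ are fixed real
polynomials in $(\gamma^n,\brho^n)$ with algebraic coefficients.

All semialgebraic sets below are defined with real algebraic
coefficients, and to compute one means to produce a defining formula. The
following known facts are used.
\begin{itemize}
\item[(F$_1$)] Every tail of $\{\gamma^n\}$ is dense in $\Tor^s$
(Kronecker's theorem).

\item[(F$_2$)] Let $u_n=\sum_ja_j\beta_j^n$ be a nonempty finite sum with
nonzero complex $a_j,\beta_j$, where no $\beta_i/\beta_j$, $i\ne j$, is a
root of unity. Then $u_n=0$ for only finitely many $n$ (the
Skolem--Mahler--Lech theorem; see (13)).

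\item[(F$_3$)] If in addition the $a_j$ are algebraic, the $\beta_j$ are
algebraic integers and $\Lambda=\max_j|\beta_j|>1$, then for each
$\varepsilon>0$ one has $|u_n|\ge\Lambda^{(1-\varepsilon)n}$ for all large
$n$. This is due to Evertse (14) and to van der Poorten and Schlickewei;
a full proof is in the appendix of (15).

\item[(F$_4$)] A set defined from semialgebraic sets by Boolean operations
and real quantifiers is semialgebraic and computable. Algebraic points are
dense in every semialgebraic set, and every such set can be effectively
partitioned into finitely many locally closed ones. If $Y\ne\emptyset$ is
semialgebraic, then $\dim(\overline Y\setminus Y)<\dim Y$, where
$\dim\emptyset=-1$. See (16).
\end{itemize}
Let $f$ be a nonzero trigonometric polynomial on $\Tor^s$ with algebraic
coefficients. Applying (F$_3$) to $b^nf(\gamma^n)$, with an integer
$b\ge2$ that clears denominators, gives
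\[
|f(\gamma^n)|\ge\sigma^n\quad\text{for each }0<\sigma<1
\text{ and all large }n. \tag*{[6]}
\]
The threshold for $n$ is ineffective, but no algorithm below uses it.

A sequence of sets $Z_t\subset\R^p$ is called admissible if, for each
$0\le r<q$, a semialgebraic set
$Z^{(r)}\subset\R^p\times\Tor^s\times\R^l$ is given such that
\[
Z_{qn+r}=\{y:(y,\gamma^n,\brho^n)\in Z^{(r)}\}\quad\text{for all large }n.
\]
As usual, $\limsup Z_t$ is the set of points lying in infinitely many
$Z_t$. It is contained in the closed set $\Ls Z_t$ of points each of whose
neighborhoods meets infinitely many $Z_t$. The next lemma is the argument
of (7, 8), carried out uniformly in a parameter.

\head{Lemma 3.} For an admissible sequence $Z_t$, one can compute a
semialgebraic set $Z^*$ having the same algebraic points as
$\limsup Z_t$.

\head{Proof.} It is enough to treat one residue $r$ and then take a union.
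Membership in $Z^{(r)}$ is determined by the signs of finitely many
polynomials $P_i$. Collecting terms, write
\[
P_i(y,g,\brho^n)=\sum_j\beta_j^nP_{ij}(y,g),\qquad
\beta_1>\beta_2>\cdots>0 .
\]
Define a semialgebraic set $Z^\infty\subset\R^p\times\Tor^s$ by the same
sign conditions, with the sign of $P_i$ replaced by that of the first
nonzero number among $P_{i1}(y,g),P_{i2}(y,g),\ldots$, or by $0$ if all
vanish. Let $Z^*$ be the set of $y$ whose fiber $Z^\infty_y$ has nonempty
interior in $\Tor^s$. It is computable by (F$_4$).

Fix an algebraic point $y$. Let $f_i$ be the first $P_{ij}(y,\cdot)$ that
is not identically zero on $\Tor^s$, with $f_i=0$ if there is none. The
set $O$ on which no nonzero $f_i$ vanishes is open and dense. On $O$,
membership in $Z^\infty_y$ depends only on the signs of the $f_i$. Hence
$O\cap Z^\infty_y$ is open, and it is nonempty exactly when $y\in Z^*$. By
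[6], for large $n$ the point $\gamma^n$ lies in $O$, and
$P_i(y,\gamma^n,\brho^n)$ has the sign of $f_i(\gamma^n)$. For such $n$,
$y\in Z_{qn+r}$ if and only if $\gamma^n\in O\cap Z^\infty_y$. The
conclusion follows from (F$_1$). $\Box$
\medskip

Lemma 3 can fail at transcendental points. These are reached by applying
it to neighborhoods instead of points.

\head{Lemma 4.} For an admissible sequence $Z_t$, the set $\Ls Z_t$ is
semialgebraic and computable.

\head{Proof.} By (F$_4$), the sets
\[
Y_t=\{(y,\varepsilon):\|\eta-y\|<\varepsilon\text{ for some }\eta\in Z_t\}
\]
form an admissible sequence. Let $Y^*$ be given by Lemma 3. For any real
point $\xi$, put $O_\xi=\{(y,\varepsilon):\|\xi-y\|<\varepsilon\}$. The
open cubes with algebraic center and radius that contain $\xi$ form a
neighborhood base at $\xi$. Therefore $\xi\in\Ls Z_t$ if and only if all
algebraic points of $O_\xi$ lie in $Y^*$. Since $O_\xi$ is open and
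algebraic points are dense in the complement of $Y^*$, this is equivalent
to $O_\xi\subset Y^*$. The last condition on $\xi$ is semialgebraic and
computable by (F$_4$). $\Box$
\medskip

Eliminating a quantifier over points, as was just done, allows different
times to be witnessed by different points. This is the obstacle to
counting visits that is pointed out in (10). For infinitely many visits it
can be overcome by an iteration modeled on the Cantor--Bendixson
derivative.

\head{Theorem 3.} Let $X\subset\R^d$ be semialgebraic, let
$Z^1_t,\ldots,Z^h_t$ be admissible sequences in $\R^d$, and put
\[
\Omega=X\cap\bigcap_{i=1}^h\limsup Z^i_t .
\]
Then $\overline\Omega$ is semialgebraic and computable, and $\Omega$ is
residual in $\overline\Omega$. In particular, given a diagonalizable real
algebraic matrix $B$ and semialgebraic sets $X$ and $Y$, it is decidable
whether some $\xi\in X$ satisfies $B^t\xi\in Y$ for infinitely many $t$.

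\head{Proof.} {\it Step 1: reduction to open sets.} Each of the finitely
many polynomials defining the sequences has an expansion
\[
P(\xi,\gamma^n,\brho^n)=\sum_\beta a_\beta(\xi)\beta^n .
\]
Here the $a_\beta$ are polynomials with algebraic coefficients, and the
$\beta$ are distinct elements of the group generated by the coordinates of
$\gamma$ and $\brho$. This group is torsion-free. Partition $X$ into
finitely many locally closed semialgebraic pieces so that, on each piece
and for each $P$, either all $a_\beta$ vanish identically or they have no
common zero. The conclusions pass to finite unions, so assume that $X$ is
one piece.

Remove from $X\cap Z^i_{qn+r}$ the zeros of
$P(\cdot,\gamma^n,\brho^n)$ for all $P$ of the second kind, and call the
result $U^i_{qn+r}$. These sequences are admissible. After finitely many
initial terms are discarded, each $U^i_t$ is open in $X$, because all the
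relevant signs are locally constant on $X$ at its points. By (F$_2$), any
fixed $\xi\in X$ is removed only finitely often. Thus
$\Omega=\bigcap_i\limsup U^i_t$.

{\it Step 2: a terminating iteration.} Set
\[
X_0=X,\qquad X_{j+1}=X_j\cap\bigcap_{i=1}^h\Ls(X_j\cap U^i_t).
\tag*{[7]}
\]
By induction and Lemma 4, each $X_j$ is semialgebraic and computable, is
closed in $X$, and contains $\Omega$. Put $Y_j=X_j\setminus X_{j+1}$. If
$\xi\in X_{j+1}\setminus\overline{Y_j}$, then $X_j$ and $X_{j+1}$ coincide
in a neighborhood of $\xi$. Since $\xi$ belongs to every
$\Ls(X_j\cap U^i_t)$, it also belongs to every $\Ls(X_{j+1}\cap U^i_t)$,
and hence to $X_{j+2}$. This proves that
\[
Y_{j+1}\subset\overline{Y_j}\setminus Y_j .
\]
By (F$_4$), $\dim Y_j\le d-j$ for $0\le j\le d+1$. So $Y_{d+1}$ is empty,
that is, $X_{d+2}=X_{d+1}$.

{\it Step 3: a common witness.} The last equality says that, for each $i$
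and each large $\tau$, the relatively open set
$X_{d+1}\cap\bigcup_{t\ge\tau}U^i_t$ is dense in $X_{d+1}$. The
intersection of these countably many sets is $\Omega$. The set $X_{d+1}$
is locally closed, hence locally compact and open in its closure. By
Baire's theorem, $\Omega$ is a dense $G_\delta$ subset of
$\overline{X_{d+1}}$. Therefore $\overline\Omega=\overline{X_{d+1}}$.

For the final assertion, take $K(t)=B^t$ and
$Z_t=\{\xi:B^t\xi\in Y\}$, and test $\overline\Omega$ for emptiness.
$\Box$

\head{Theorem 4.} Consider a simple recurrent network with any finite
number of servers.
\begin{itemize}
\item[(i)] Stability and the devil property are decidable. More precisely,
the sets
\[
X_0=V\setminus W,\qquad
X_{j+1}=X_j\cap\Ls\{\xi\in X_j:\|L(t)\xi\|<1\}
\]
are semialgebraic and computable, and the network is a devil network if
and only if $X_{d+1}\ne\emptyset$. The devil states form a dense subset of
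the cone $\{c\xi:c>0,\ \xi\in X_{d+1}\}$.
\item[(ii)] The devil property remains decidable if $L(t)\xi$ in
Definition 1 is replaced by a nonlinear load $\Psi(\xi,K(t))$, where
$\Psi$ is a semialgebraic map and $K(t)$ is a power sum.
\end{itemize}

\head{Proof.} Inverting a Vandermonde matrix expresses each term
$\lambda_j^tK_j\xi$ of [5] as a fixed linear combination of
$K(t)\xi,\ldots,K(t+l-1)\xi$. Hence $K(t)\xi$ is bounded if and only if
$K_j\xi=0$ whenever $|\lambda_j|>1$. Applied to $E$ and $L$, this gives
linear equations with algebraic coefficients for $V$ and $W$. By Lemma 1,
it decides stability.

The devil states are the positive multiples of the points of
\[
\Omega=(V\setminus W)\cap\limsup\{\xi:\|L(t)\xi\|<1\}.
\]
Here $V\setminus W$ is locally closed and the sets in braces are open. By
Steps 2 and 3 above, $\Omega$ is a dense subset of $X_{d+1}$. This proves
(i).

For (ii), let $\Omega$ be the set of $\xi\in V$ such that each of the
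inequalities $\|\Psi(\xi,K(t))\|\le\alpha$ and $\|\Psi(\xi,K(t))\|>1$
holds infinitely often. For small $\xi$, the node constraints of
Definition 1 are equivalent to $\xi\in V$. So the network is a devil
network exactly when $0\in\overline\Omega$, which Theorem 3 decides.
$\Box$

\head{Example 2.} Let $e^{i\theta}=(3+4i)/5$, which is not a root of
unity, and let $0<c<1$ be rational. Consider two servers with $V=\R^3$ and
\[
L(t)\xi=2^t\begin{pmatrix}\xi_1-(1+c^t)\,\xi_3\cos t\theta\\
\xi_2-(1+c^t)\,\xi_3\sin t\theta\end{pmatrix}.
\]
Then $W=\{0\}$, and $X_1$ is the cone $\xi_1^2+\xi_2^2=\xi_3^2$ without its
vertex. On this cone, $\sqrt2\,\|L(t)\xi\|\ge(2c)^t|\xi_3|$. Hence for
$c>1/2$ the set $X_2$ is empty and there is no devil state. For
$c\le1/2$, Baire's theorem gives a dense set of angles $\varphi$ with
$|e^{i\varphi}-e^{it\theta}|<2^{-t}$ infinitely often, and each
$(\cos\varphi,\sin\varphi,1)^\top$ so obtained is a devil state. The
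network is thus a devil network if and only if $c\le1/2$, although its
dominant terms do not depend on $c$. Its devil states form a null set, and
by [6] none of them is algebraic.
\medskip

For one server, linear algebra can replace the iteration. Write the normal
form of $L$ as
\[
L(qn+r)\xi=\sum_\rho\rho^nf_{r,\rho}(\xi;\gamma^n),
\]
where $\rho$ runs over the distinct coordinates of $\brho$, and
$f_{r,\rho}(\xi;\cdot)$ is an $\R^m$-valued trigonometric polynomial that
is linear in $\xi$. For $\rho\ge1$, put
\[
V_r(\rho)=\{\xi\in V:f_{r,\rho'}(\xi;\cdot)=0\text{ for all }\rho'>\rho\}.
\]
This space has a basis of algebraic vectors. By (F$_1$), it consists of
the $\xi\in V$ with $L(qn+r)\xi=O(\rho^n)$. In particular,
$W=\bigcap_rV_r(1)$. Consider the conditions:
\begin{itemize}
\item[(a)] The spaces $V_0(1),\ldots,V_{q-1}(1)$ are not all equal.
\item[(b)] For some $r$ and some rate $\rho>1$, the linear map
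$\xi\mapsto f_{r,\rho}(\xi;\cdot)$ has rank at least $2$ on $V_r(\rho)$.
\end{itemize}

\head{Theorem 5.} Let the network be simple recurrent.
\begin{itemize}
\item[(i)] If $m=1$, it is a devil network if and only if (a) or (b) holds.
\item[(ii)] For any $m$, it has an algebraic devil state if and only if (a)
holds.
\item[(iii)] For any $m$, its devil states have positive Lebesgue measure in
$\R^d$ if and only if [2] holds.
\end{itemize}

\head{Proof.} For $\xi\in V\setminus V_r(1)$, call $f_{r,\rho}(\xi;\cdot)$
the leading coefficient when $\rho$ is the largest rate for which it is
nonzero. Then $\rho>1$. Suppose the leading coefficient is a real multiple
of a trigonometric polynomial with algebraic coefficients. Apply [6] to a
nonzero component, with $\sigma\rho$ greater than $1$ and than every
smaller rate. This gives
\[
\|L(qn+r)\xi\|\ge\beta^n\quad\text{for some }\beta>1
\text{ and all large }n. \tag*{[8]}
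\]

If (a) holds, some $V_r(1)\setminus W$ contains an algebraic vector, and
this is a devil state. If (a) fails, then $V_r(1)=W$ for all $r$, and [8]
shows that $\|L(t)\xi\|\to\infty$ for every algebraic
$\xi\in V\setminus W$. This proves (ii). If (b) fails as well, then the
leading coefficient of any real $\xi\in V\setminus W$ is a multiple of
$f_{r,\rho}(\eta;\cdot)$ for an algebraic basis vector $\eta$ of
$V_r(\rho)$. So [8] applies for every $r$, and there is no devil state.

To finish (i), let $m=1$ and assume (b). Choose $\xi,\eta\in V_r(\rho)$
such that $f_1=f_{r,\rho}(\xi;\cdot)$ and $f_2=f_{r,\rho}(\eta;\cdot)$ are
linearly independent. Take a nonempty connected open subset of $\Tor^s$ on
which $f_2\ne0$. By analyticity, $f_1/f_2$ is not constant there, so its
values cover an open interval $I$. By (F$_1$), the numbers
\[
c_n=\frac{L(qn+r)\xi}{L(qn+r)\eta},
\]
taken whenever the denominator is nonzero, have every point of $I$ as a
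subsequential limit. The open set
$O_n=\{c:|L(qn+r)(\xi-c\eta)|<1\}$ contains $c_n$. Hence every tail union
of the $O_n$ is dense in $I$, and by Baire's theorem some $c\in I$ lies in
infinitely many $O_n$. Since $f_1-cf_2\ne0$, the vector $\xi-c\eta$ is not
in $W$. It is therefore a devil state.

For (iii), condition [2] makes every point outside the proper subspace $W$
a devil state. Conversely, let the devil states have positive measure.
Then $V=\R^d\ne W$. If $V_r(1)=\R^d$ for some $r$, then [2] holds.
Otherwise, for each $r$ some coordinate vector lies outside $V_r(1)$, and
[8] gives $\|L(t)\|\ge\beta_0^t$ for some $\beta_0>1$ and all large $t$.
For each integer $C\ge1$, the set
$\{\xi:\|\xi\|\le C,\ \|L(t)\xi\|\le C\}$ then has measure
$O(\beta_0^{-t})$. By the Borel--Cantelli lemma, $\|L(t)\xi\|\to\infty$
almost everywhere, a contradiction. $\Box$

\head{Remark 2.} The restriction $m=1$ in Theorem 5(i) is needed, since
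Example 2 with $c>1/2$ satisfies (b) and is not a devil network.

\head{Remark 3.} Recurrences with repeated roots introduce factors $t^k$
into [5].
\begin{itemize}
\item[(1)] Suppose that all $\lambda_j/|\lambda_j|$ are roots of unity, as
in the example of (2). Each component of $L(qn+r)\xi$ is then a real
combination of terms $n^k\rho^n$, so its absolute value is bounded or tends
to infinity. By Lemma 1, the network is a devil network exactly when
$W_T\ne W$ for one of the $q$ residue classes $T$.

\item[(2)] For arbitrary repeated roots, Theorem 2 still applies, but
decidability is not established here. There is a Diophantine obstacle of
the kind found for positivity problems in (17). Take $d=m=1$, $V=\R$ and
$L(t)=t^a(2-2\cos t\theta)^b$, with positive integers $a,b$ and $\theta$ as
in Example 2. This is a devil network exactly when
\[
\liminf_{t\to\infty}\,t^{a/(2b)}
\operatorname{dist}\big(t\theta/(2\pi),{\mathbf Z}\big)<\infty .
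\]
An algorithm covering these networks would compute the irrationality
exponent of $\theta/(2\pi)$ to any precision, for which no method appears
to be known.
\end{itemize}

\sect{References}

\begin{enumerate}
\item Barab\'asi AL, Albert R (1999) {\it Science} 286: 509--512.

\item Shi Y, Chen G (2007) {\it A discrete computer network model with
expanding dimensions}, arXiv preprint, May 2007.

\item Franceschelli M, Frasca P (2019) {\it Stability of open multi-agent
systems and applications to dynamic consensus}, arXiv:1906.00890.

\item Mironchenko A (2025) {\it Modeling and stability analysis of live
systems with time-varying dimension}, arXiv:2501.15991.

\item Berm\'udez T, Bonilla A, Mart\'{\i}nez-Gim\'enez F, Peris A (2011)
{\it J. Math. Anal. Appl.} 373: 83--93.

\item Arbieto A, Saavedra M (2025) {\it Dense lineable criterion for linear
dynamics}, arXiv:2502.03352.

\item Ouaknine J, Worrell J (2014) {\it Ultimate positivity is decidable for
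simple linear recurrence sequences}, Proc. ICALP 2014: 330--341.

\item Almagor S, Karimov T, Kelmendi E, Ouaknine J, Worrell J (2021)
{\it Deciding $\omega$-regular properties on linear recurrence sequences},
Proc. ACM Program. Lang. 5 (POPL); arXiv:2010.14432.

\item Baier C, et al.\ (2022) {\it Parameter synthesis for parametric
probabilistic dynamical systems and prefix-independent specifications},
Proc. CONCUR 2022.

\item Karimov T, Kelmendi E, Ouaknine J, Worrell J (2025) {\it Multiple
reachability in linear dynamical systems}, Proc. LICS 2025: 651--663;
arXiv:2403.06515.

\item Kechris AS (1995) {\it Classical descriptive set theory} (Springer,
New York).

\item Masser DW (1988) Linear relations on algebraic groups, in {\it New
advances in transcendence theory} (Cambridge Univ. Press): 248--262.

\item Everest G, van der Poorten A, Shparlinski I, Ward T (2003)
{\it Recurrence sequences} (Amer. Math. Soc., Providence).

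\item Evertse JH (1984) {\it Compositio Math.} 53: 225--244.

\item Fuchs C, Heintze S (2021) {\it Bull. Aust. Math. Soc.} 104: 11--20;
arXiv:2006.11074.

\item Bochnak J, Coste M, Roy MF (1998) {\it Real algebraic geometry}
(Springer, Berlin).

\item Ouaknine J, Worrell J (2014) {\it Positivity problems for low-order
linear recurrence sequences}, Proc. SODA 2014: 366--379.
\end{enumerate}

\end{document}
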